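\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\PPA}{\mathsf{PPA}}

\begin{document}

\title[Hardness of Alon's problem and of convex equipartitions]{Hardness of Alon's problem on disjoint simplices and of convex equipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A_1,\dotsc,A_n\subset\mathbb{R}^n$ be disjoint sets of $d$ points each, with union in general position. By a theorem of Akiyama and Alon, there are $d$ pairwise disjoint simplices, each with one vertex in every set. In 1990 Alon asked whether such simplices can be found efficiently.

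We prove that finding them is $\PPAD$-hard, even when $d$ is any fixed number not smaller than $70$. Thus no algorithm does it in time polynomial in the size of the input, unless Brouwer fixed points and Nash equilibria can be computed in polynomial time.

We also prove that it is $\PPAD$-hard to find a simultaneous convex equipartition of $n$ measures on $\mathbb{R}^n$ into a fixed number $d\geq 70$ of pieces, even when a constant error is allowed.
\end{abstract}

\maketitle

\section{Introduction}

A finite subset of $\mathbb{R}^n$ is in general position if any $n+1$ or fewer of its points are affinely independent. The following theorem is due to Akiyama and Alon, see \cite{AA}.

\begin{theorem}\label{thm:AA}
Let $A_1,\dotsc,A_n\subset\mathbb{R}^n$ be pairwise disjoint sets of cardinality $d$, with union in general position. Then there exist pairwise disjoint $(n-1)$-dimensional simplices $S_1,\dotsc,S_d$, each of which has exactly one vertex in each of the sets $A_1,\dotsc,A_n$.
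\end{theorem}

The proof bisects all the sets by a single hyperplane and continues on both sides of it. It rests on the ham sandwich theorem, and hence on the Borsuk--Ulam theorem. In his address to the International Congress of Mathematicians in 1990, Alon \cite{Alon} asked for an efficient way to find the simplices. We shall call this task \emph{Alon's problem}. Its input consists of the $nd$ points, with rational coordinates written in binary.

If $n$ is fixed, then ham sandwich cuts can be computed in polynomial time, see \cite{LMS}, with an exponent that grows with $n$. The issue is therefore whether one algorithm is polynomial in all dimensions at once. Our main result is that there is no such algorithm, under a standard assumption of complexity theory.

\begin{theorem}\label{thm:main}
For every fixed $d\geq 70$, Alon's problem for sets of cardinality $d$, with the dimension $n$ being part of the input, is $\PPAD$-hard.
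\end{theorem}

Here $\PPAD$ is the class of search problems introduced by Papadimitriou in \cite{Pap}. The theorem says that an instance of any problem in this class can be turned, in polynomial time, into an instance of Alon's problem, in such a way that \emph{every} admissible choice of the simplices yields, in polynomial time, a solution of the original instance. Computing a Nash equilibrium is complete for $\PPAD$, see \cite{CDT,DGP}. The class contains problems with no polynomial-time algorithm if, for example, learning with errors is sub-exponentially hard, see \cite{JKKZ}.

\subsection{Motivation -- transport and localisation}

In the plane, a matching between $A_1$ and $A_2$ of least total length consists of disjoint segments. So for $n=2$ Alon's problem reduces to a linear programme, namely to optimal transport. Ciosmak \cite[Section 1.1]{Cio24} recalls that the general problem is unsolved. He notes that the planar solution can also be read from the leaves of a Kantorovich potential, that is, from the maximal sets on which the potential is an isometry. This links the problem to the multi-dimensional localisation proposed by Klartag in \cite[Chapter 6]{Kla}, in which a vector-valued $1$-Lipschitz potential should produce convex pieces that balance several measures simultaneously.

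The leaves of the natural vector-valued potential need not be balanced, as shown in \cite{Cio21}. One might still hope that another cost, or another class of potentials, would do better. Theorem \ref{thm:main} is an obstruction to all such attempts. If a variational problem can be solved in polynomial time, and the simplices can be read in polynomial time from its solution, then every problem in $\PPAD$ can be solved in polynomial time.

\subsection{Ham sandwich theorem and related literature}

The closest earlier result is due to Filos-Ratsikas and Goldberg \cite{FG}. They proved that finding a ham sandwich cut, when the dimension is part of the input, is complete for the class $\PPA$, which contains $\PPAD$. Alon's problem can be solved with fewer than $d$ such cuts, so this gives an upper bound on its complexity. It gives no lower bound. Disjoint simplices are only separated in pairs, by $\binom d2$ unrelated hyperplanes, and none of these has to bisect the sets. To our knowledge, no hardness result for Alon's problem was known.

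A topological existence proof is not by itself a reliable sign of hardness. The colourful Carath\'eodory problem was placed in $\PPAD$ in \cite{MMSS}, and a polynomial-time algorithm for it and for Tverberg partitions has recently been announced in \cite{Tv}. Cuts of well-separated sets lie in a subclass of $\PPAD$, see \cite{CCM}. Extensions of Theorem \ref{thm:AA} to other colourings can be found in \cite{BRSZ,HKV}.

Like many reductions in this area, ours simulates an arithmetic circuit. The idea of devoting one measure to each gate comes from the work on consensus halving, see \cite{FFGZ,FG}. The circuits that we simulate are those of Etessami and Yannakakis \cite{EY} and of Mehta \cite{Meh}. What is new is the way of making the unrelated separating hyperplanes agree with one another.

\subsection{Convex equipartitions}

Any $n$ absolutely continuous probability measures on $\mathbb{R}^n$ admit a partition of the space into $d$ convex pieces, each of which has mass $1/d$ for every measure. This was proved by Sober\'on \cite{Sob} and by Karasev, Hubard and Aronov \cite{KHA}; see also \cite{BZ}. We shall show that even an approximate partition of this kind is hard to find.

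\begin{theorem}\label{thm:equi}
Fix $d\geq 70$. The following problem is $\PPAD$-hard. We are given probability measures $\mu_1,\dotsc,\mu_n$ on $\mathbb{R}^n$, each uniform on a union of $d$ disjoint, congruent, axis-parallel cubes with rational vertices. We are to find convex polyhedra $P_1,\dotsc,P_d$, described by rational inequalities, with pairwise disjoint interiors and such that
\begin{equation*}
\mu_i(P_j)>\frac1d-\frac1{d^2}\quad\text{for all }i\text{ and }j.
\end{equation*}
\end{theorem}

\subsection*{Structure of the paper}

Section \ref{s:mehta} recalls the theorem of Mehta, which supplies the hard problem, and puts that problem in a convenient form.

Section \ref{s:systems} restates Alon's problem in terms of linear forms. It introduces three kinds of point sets: gates, tests and equations. Tests make the signs of a chosen linear form on the separating hyperplanes consistent with an ordering of the simplices.

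Section \ref{s:split} uses tests to show that every solution contains two groups of simplices with a gap between them. The gap is located at one of boundedly many places, which we cannot choose.

Section \ref{s:simulation} attaches a copy of the circuit to each of these places. We show that the copy at the gap is evaluated with an exponentially small error, which proves Theorem \ref{thm:main}.

Section \ref{s:equi} proves Theorem \ref{thm:equi}, and Section \ref{s:further} lists what remains open.

Throughout, $[d]=\{1,\dotsc,d\}$. We use freely that linear programmes can be solved in polynomial time and that their optimal values have polynomially bounded bit size, see \cite{Sch}.

\section{Mehta theorem}\label{s:mehta}

A \emph{linear circuit} is an acyclic circuit with real inputs and rational constants, whose operations are addition, maximum, and multiplication by a rational constant. The following is the equality $2D\text{-Linear-FIXP}=\PPAD$ proved in \cite{Meh}.

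\begin{theorem}\label{thm:mehta}
Given a linear circuit that defines a map $f\colon[0,1]^2\to[0,1]^2$, it is $\PPAD$-hard to compute a fixed point of $f$.
\end{theorem}

We shall need a normal form that tolerates small errors. The passage from approximate to exact fixed points is standard, cf.\ \cite{EY}.

\begin{lemma}\label{lem:normal}
Given a circuit as above, one can compute in polynomial time a rational $\eta\in(0,\frac18]$, an integer $T\geq4$, and affine functions $\varphi_t(y_1,y_2,x_1,\dotsc,x_{t-1})$, $t=1,\dotsc,T$, with rational coefficients, such that the functions
\begin{equation*}
\xi_t(y)=\max\big\{0,\varphi_t\big(y,\xi_1(y),\dotsc,\xi_{t-1}(y)\big)\big\},\quad y\in\mathbb{R}^2,
\end{equation*}
have the following properties:
\begin{enumerate}[label=\roman*)]
\item\label{i:bound} $\xi_t(y)\leq\frac12$ for all $t$ and all $y\in[-1,1]^2$,
\item\label{i:last} $\varphi_{T-2+i}=\frac12-x_{T-4+i}$ for $i=1,2$,
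\item\label{i:decode} a fixed point of $f$ can be computed in polynomial time from any rational $y\in[-1,1]^2$ such that
\begin{equation}\label{eqn:approx}
\big\lvert y_i+\xi_{T-2+i}(y)-\tfrac12\big\rvert\leq\eta\quad\text{for }i=1,2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\colon\mathbb{R}^2\to[0,1]^2$ be the nearest-point projection and let $g(y)=\frac12f(c(2y))$. The map $g$ is given by a linear circuit and takes values in $[0,\frac12]^2$. Using the identity $\max\{a,a'\}=a+\max\{0,a'-a\}$, we write $g_1$ and $g_2$ as affine functions of $y$ and of functions $\xi_1,\dotsc,\xi_{T-4}$ of the required form. All coefficients have polynomial bit size, and on $[-1,1]^2$ these functions are at most exponential in a polynomial of the size of the circuit. After multiplying them by a small positive constant we have \ref{i:bound} for $t\leq T-4$.

For $i=1,2$ let $\varphi_{T-4+i}$ be the affine expression for $g_i$, and define $\varphi_{T-2+i}$ by \ref{i:last}. Then $\xi_{T-4+i}=g_i$ and $\xi_{T-2+i}=\frac12-g_i$, so \ref{i:bound} holds for all $t$.

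Condition \eqref{eqn:approx} says that $\norm{y-g(y)}_\infty\leq\eta$. It implies that $z=c(2y)$ satisfies $\norm{z-f(z)}_\infty\leq2\eta$. For each maximum in the circuit of $f$, record an argument that attains it at $z$. The points of $[0,1]^2$ at which the recorded arguments attain all the maxima form a polygon $\Pi\ni z$, and $f$ is affine on $\Pi$. The bit size of the description of $\Pi$ and of $f|_\Pi$ is polynomially bounded, uniformly in $z$. Hence the value of the linear programme $\min\{\norm{w-f(w)}_\infty\mid w\in\Pi\}$ is either zero or at least $2^{-q}$, where $q$ is a fixed polynomial in the size of the circuit. If we take $2\eta<2^{-q}$, then the value is zero, and the programme returns a fixed point.
\end{proof}

\section{Systems of linear forms}\label{s:systems}

From now on $d\geq70$ is fixed. It is convenient to regard the points as linear forms, and the separating hyperplanes as vectors at which these forms are evaluated.

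\begin{definition}\label{def:system}
A \emph{system} in $n+1$ variables consists of $n$ \emph{colours}. Each colour is a list of $d$ linear forms on $\mathbb{R}^{n+1}$ with rational coefficients; repetitions are allowed. A \emph{solution} consists of a bijection $j\mapsto\ell_j$ from $[d]$ onto the entries of each colour, and of non-zero vectors $h_{jk}=-h_{kj}\in\mathbb{R}^{n+1}$, for distinct $j,k\in[d]$, such that for every colour
\begin{equation*}
\ell_j(h_{jk})\geq0\quad\text{for all }j\neq k.
\end{equation*}
\end{definition}

It follows that also $\ell_k(h_{jk})\leq0$. We put $h_{jj}=0$, and for a linear form $L$ we write
\begin{equation*}
L(j,k)=L(h_{jk}),\quad\text{so that}\quad L(k,j)=-L(j,k).
\end{equation*}

\subsection{From systems to points in general position}

\begin{lemma}\label{lem:points}
Suppose that we are given a system and a rational vector $e$ at which all its forms are positive. Then one can compute in polynomial time a rational $\gamma>0$ and points $a_\ell\in\mathbb{Q}^n$, one for each entry $\ell$ of each colour, such that:
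\begin{enumerate}[label=\roman*)]
\item the points $a_\ell$ are distinct and in general position,
\item\label{i:robust} if bijections $j\mapsto\ell_j$ and points $a'_\ell$ with $\norm{a'_\ell-a_\ell}_\infty\leq\gamma$ are such that the sets
\begin{equation*}
\mathrm{Conv}\{a'_{\ell_j}\mid \ell\text{ ranges over the colours}\},\quad j\in[d],
\end{equation*}
are pairwise disjoint, then the bijections are part of a solution of the system. Rational vectors $h_{jk}$ of such a solution can be computed from the bijections in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
After a linear change of variables and a positive rescaling of the forms, we may assume that $e=(1,0,\dotsc,0)$ and that $\ell(z_0,z)=z_0+\langle a^0_\ell,z\rangle$ with $a_\ell^0\in\mathbb{Q}^n$. Given bijections and $j\neq k$, let
\begin{equation*}
m_{jk}=\min_{\norm{h}_\infty=1}\ \max_{\text{colours}}\ \max\{-\ell_j(h),\ell_k(h)\}.
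\end{equation*}
This is the least of the values of $2(n+1)$ linear programmes, one for each facet of the cube. So either $m_{jk}\leq0$ or $m_{jk}\geq2^{-q}$, where $q$ is a fixed polynomial in the size of the data. Choose $\gamma$ with $2n\gamma<2^{-q}$.

Suppose that $\norm{a'_\ell-a^0_\ell}_\infty\leq2\gamma$ for all $\ell$ and that the $j$-th and the $k$-th convex hulls are disjoint. They are then separated by a non-zero affine function. Its normalised vector of coefficients shows that $m_{jk}\leq2n\gamma$. Hence $m_{jk}\leq0$, and the linear programmes provide $h_{jk}$.

It remains to find points $a_\ell$ in general position within distance $\gamma$ of $a^0_\ell$. We use the perturbation of Emiris and Canny \cite{EC}. Number the entries by $s=1,\dotsc,nd$ and put $a_s=a^0_s+\theta(s,s^2,\dotsc,s^n)$. For any $n+1$ distinct entries, the determinant of the vectors $(1,a_s)$ is a polynomial in $\theta$. It is not zero, as the coefficient of $\theta^n$ is a Vandermonde determinant, and its coefficients have polynomially bounded bit size. By Cauchy's bound on the roots, one sufficiently small $\theta>0$ of polynomial bit size makes all these determinants non-zero and gives $\norm{a_s-a_s^0}_\infty\leq\gamma$.
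\end{proof}

\subsection{Gates, tests and equations}

We shall build a system step by step, from colours of three kinds.

A \emph{gate} is specified by a list of $d$ forms in the variables introduced so far, called its \emph{thresholds}. It adds a new variable $x$, together with the colour whose entries are the forms $L-x$, where $L$ runs through the thresholds. In a solution each index $j\in[d]$ \emph{receives} a threshold $L_j$, and
\begin{equation}\label{eqn:gate}
L_k(j,k)\leq x(j,k)\leq L_j(j,k)\quad\text{for all }j,k\in[d].
\end{equation}
In particular, $x(j,k)=L(j,k)$ if $j$ and $k$ receive the same threshold $L$. Also, $x(j,k)=0$ if all the thresholds vanish at $h_{jk}$.

A \emph{test} of a form $L$ is a gate with thresholds $L,2L,\dotsc,dL$, whose variable is not used again. If $j$ receives $\pi(j)L$, then $(\pi(j)-\pi(k))L(j,k)\geq0$ by \eqref{eqn:gate}. Thus $L(j,k)>0$ forces $\pi(j)>\pi(k)$, and so for all $j,k,l\in[d]$
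\begin{equation}\label{eqn:test}
L(j,k)>0\ \text{ and }\ L(k,l)>0\quad\text{imply}\quad L(j,l)\geq0.
\end{equation}

An \emph{equation} is a colour that consists of $d$ copies of one form $L$. It adds no variable. In a solution both $L(j,k)$ and $L(k,j)$ are non-negative, so $L(j,k)=0$ for all $j,k$.

\section{Existence of a split}\label{s:split}

\subsection{Scales and splits}\label{ss:scales}

We begin with a variable $\tau$. For each $p$ with $13\leq p\leq d-13$ we add a gate, with variable $u_p$, that has $p$ thresholds equal to $0$ and $d-p$ thresholds equal to $\tau$. Let $B_p$ be the set of the $p$ indices that receive $0$. By \eqref{eqn:gate},
\begin{equation}\label{eqn:cut}
\begin{aligned}
&u_p(j,k)\text{ lies between }0\text{ and }\tau(j,k)&&\text{for all }j,k,\\
&u_p(j,k)\leq0&&\text{if }j\in B_p,\\
&u_p(j,k)\geq\tau(j,k)&&\text{if }k\notin B_p.
\end{aligned}
\end{equation}
By antisymmetry, $u_p=0$ on pairs within $B_p$, and $u_p=\tau$ on pairs within its complement. Moreover, $\tau(j,k)\leq0$ whenever $j\in B_p$ and $k\notin B_p$.

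The following forms will be called \emph{scales}:
\begin{equation*}
\sigma_-=u_{13}-\tau,\qquad\sigma_p=u_p-u_{p+1}\quad(13\leq p\leq d-14),\qquad\sigma_+=u_{d-13}.
\end{equation*}
Every scale $\sigma$ satisfies $\abs{\sigma(j,k)}\leq\abs{\tau(j,k)}$, and
\begin{equation}\label{eqn:telescope}
\tau=-\sigma_-+\sum_{p=13}^{d-14}\sigma_p+\sigma_+.
\end{equation}
The \emph{type} of $\sigma_p$ is the pair $(p,d-p-1)$. The type of $\sigma_-$ and of $\sigma_+$ is $(d-13,1)$.

\begin{definition}
A \emph{split} of a scale is a pair $(K,K')$ of disjoint subsets of $[d]$ of the following form:
\begin{enumerate}
\item for $\sigma_p$, the pair $(B_p,[d]\setminus B_{p+1})$, provided that $B_p\subset B_{p+1}$,
\item for $\sigma_+$, a pair $(B_{d-13},\{o\})$ with $o\notin B_{d-13}$,
\item for $\sigma_-$, a pair $([d]\setminus B_{13},\{o\})$ with $o\in B_{13}$.
\end{enumerate}
\end{definition}

If $(K,K')$ is a split of $\sigma$, then $(\abs{K},\abs{K'})$ is the type of $\sigma$, and
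\begin{equation}\label{eqn:flat}
\sigma(j,k)=0\quad\text{whenever }j,k\in K\text{ or }j,k\in K'.
\end{equation}

For each scale $\sigma$ we introduce two more variables $y_1^\sigma,y_2^\sigma$, called \emph{inputs}. The variables $\tau$, $u_p$ and the inputs are the \emph{basic} variables. Their number depends only on $d$. We denote by $\norm{h}$ the largest absolute value of a basic variable at $h$.

\begin{definition}
An \emph{admissible family} consists of sets $B_p\subset[d]$ with $\abs{B_p}=p$, and of non-zero vectors $h_{jk}=-h_{kj}$, $j\neq k$, in the space of the basic variables, such that \eqref{eqn:cut} holds and every input $y$ has a \emph{witness}. By this we mean an index $r\in[d]$ such that
\begin{equation*}
\abs{y(j,r)}\leq\abs{\tau(j,r)}\quad\text{for all }j\in[d].
\end{equation*}
\end{definition}

The aim of this section is the following proposition.

\begin{proposition}\label{pro:split}
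There is a positive integer $M$, depending only on $d$, with the following property. Suppose that an admissible family satisfies \eqref{eqn:test} for every form $L$ in the basic variables whose coefficients are integers of absolute value at most $M$. Then some scale $\sigma$ has a split $(K,K')$ such that
\begin{equation}\label{eqn:gap}
\norm{h_{k'k}}\leq M\sigma(k',k)\quad\text{for all }k\in K,\ k'\in K'.
\end{equation}
\end{proposition}

\subsection{Case when all forms are tested}

\begin{lemma}\label{lem:exact}
Suppose that an admissible family satisfies \eqref{eqn:test} for every linear form $L$ in the basic variables. Then some scale $\sigma$ has a split $(K,K')$ such that $\sigma(k',k)>0$ for all $k\in K$ and $k'\in K'$.
\end{lemma}

\begin{proof}
Choose a form $\rho$ that vanishes at none of the vectors $h_{jk}$, $j\neq k$, and is so close to $\tau$ that it has the sign of $\tau$ at those of them where $\tau\neq0$. By \eqref{eqn:test}, the relation $\rho(j,k)>0$ is a linear order on $[d]$. The assumptions and the conclusion are unaffected by relabelling the indices and by positive rescaling of the vectors. We may therefore assume that
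\begin{equation*}
\rho(j,k)=1\quad\text{and}\quad\tau(j,k)\geq0\quad\text{for all }j>k.
\end{equation*}

Let $j>k>l$. No form is positive at all three vectors $h_{jk},h_{kl},-h_{jl}$, so their convex hull contains the origin. Applying $\rho$ to the resulting relation, we see that
\begin{equation}\label{eqn:segment}
h_{jl}\text{ lies on the segment with endpoints }h_{jk}\text{ and }h_{kl}.
\end{equation}
As a first consequence, if $j>l$ and $y$ is an input, then
\begin{equation}\label{eqn:witness}
\abs{y(j,l)}\leq\tau(j,l)\quad\text{whenever }y\text{ has a witness }r\text{ with }l\leq r\leq j.
\end{equation}
Indeed, $\abs{y}\leq\tau$ is a convex condition, and it holds at $h_{jr}$ and at $h_{rl}$. In particular, every basic variable is bounded in absolute value by $\tau$ at $h_{d1}\neq0$. So $\tau(d,1)>0$.

As a second consequence, if $L$ is a form with $L(d,1)>0$, then for every $k\in[d]$
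\begin{equation}\label{eqn:either}
\begin{aligned}
L(k,1)\leq0\quad&\text{implies}\quad k<d\text{ and }L(d,k)>0,\\
L(d,k)\leq0\quad&\text{implies}\quad k>1\text{ and }L(k,1)>0.
\end{aligned}
\end{equation}
By \eqref{eqn:telescope}, one of the forms $\sigma_+$, $-\sigma_-$, $\sigma_p$ is positive at $h_{d1}$.

Suppose that $\sigma_+(d,1)>0$. For $k\in B_{d-13}$ we have $\sigma_+(k,1)\leq0$ by \eqref{eqn:cut}, so $k<d$ and $\sigma_+(d,k)>0$. The split $(B_{d-13},\{d\})$ is as required.

Suppose that $-\sigma_-(d,1)>0$. For $k\notin B_{13}$ we have $-\sigma_-(d,k)\leq0$ by \eqref{eqn:cut}, so $k>1$ and $\sigma_-(1,k)=-\sigma_-(k,1)>0$. The split $([d]\setminus B_{13},\{1\})$ is as required.

Suppose finally that $\sigma=\sigma_p$ is positive at $h_{d1}$. Put $K=B_p$ and $K'=[d]\setminus B_{p+1}$, and let $k\in K$, $k'\in K'$. By \eqref{eqn:cut},
\begin{equation*}
u_p(k,1)\leq0\leq u_{p+1}(k,1)\quad\text{and}\quad u_p(d,k')\leq\tau(d,k')\leq u_{p+1}(d,k').
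\end{equation*}
Together with \eqref{eqn:either} this gives $k<d$, $k'>1$ and
\begin{equation}\label{eqn:signs}
\sigma(k,1)\leq0<\sigma(k',1),\qquad\sigma(d,k')\leq0<\sigma(d,k).
\end{equation}
In particular $k\neq k'$. Hence $B_p\subset B_{p+1}$, and $(K,K')$ is a split.

We claim that $k'>k$. Otherwise $1<k'<k<d$. Then $\tau(k,k')\geq0$, while $k\in B_p$ and $k'\notin B_p$ give $\tau(k,k')\leq0$. So $\tau$ vanishes at $h_{kk'}$, and with it all the variables $u_q$ and the form $\sigma$. Therefore some input $y$ has $y(k,k')\neq0$. Now $h_{dk'}$ lies on the segment between $h_{dk}$ and $h_{kk'}$. Since $\sigma(d,k')\leq0=\sigma(k,k')<\sigma(d,k)$, it must be the endpoint $h_{kk'}$. In the same way $h_{k1}$ lies on the segment between $h_{kk'}$ and $h_{k'1}$, and \eqref{eqn:signs} forces it to be $h_{kk'}$. Thus
\begin{equation*}
h_{dk'}=h_{kk'}=h_{k1},
\end{equation*}
and at this vector $\tau=0\neq y$. By \eqref{eqn:witness}, a witness of $y$ belongs neither to $\{k',\dotsc,d\}$ nor to $\{1,\dotsc,k\}$. These two sets cover $[d]$, so we have a contradiction, and the claim follows.

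If $k'=d$, then $\sigma(k',k)>0$ by \eqref{eqn:signs}. If $k'<d$, then $h_{dk}$ lies on the segment between $h_{dk'}$ and $h_{k'k}$, and \eqref{eqn:signs} again gives $\sigma(k',k)>0$.
\end{proof}

\subsection{Case of finitely many tests}

\begin{proof}[Proof of Proposition \ref{pro:split}]
Suppose that for each $M$ there is an admissible family that satisfies the assumption and fails the conclusion. Rescale its vectors so that $\norm{h_{jk}}=1$. Along a subsequence the sets $B_p$ and the witnesses do not depend on $M$, and the vectors converge. The limit is an admissible family.

If \eqref{eqn:test} failed in the limit, then some form would be positive at three limit vectors $h_{jk},h_{kl},h_{lj}$. This is an open condition, so the form could be taken with integer coefficients. It would then violate \eqref{eqn:test} in the families with large $M$, which is impossible.

So Lemma \ref{lem:exact} provides a scale $\sigma$ and a split $(K,K')$ with $\sigma(k',k)>0$ in the limit, for all $k\in K$ and $k'\in K'$. Being a split depends only on the sets $B_p$. For large $M$ in the subsequence we have $\sigma(k',k)\geq1/M$ for all these pairs, so \eqref{eqn:gap} holds. This is a contradiction.
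\end{proof}

\section{Simulation of circuits}\label{s:simulation}

Let a circuit for $f$ be given, and let $\eta,T,\varphi_t,\xi_t$ be as in Lemma \ref{lem:normal}. Let $C\geq2$ be an integer that bounds, for every $t$, the sum of the absolute values of the coefficients of $x_1,\dotsc,x_{t-1}$ in $\varphi_t$. Put
\begin{equation*}
\varepsilon=\frac{\eta}{12\,C^T}.
\end{equation*}
This number has polynomial bit size. Let $M$ be the constant of Proposition \ref{pro:split}. It does not depend on the circuit.

\subsection{Construction of the system}\label{ss:construction}

We start with the basic variables and with the gates $u_p$ of Section \ref{ss:scales}. For a scale $\sigma$ of type $(\kappa,\kappa')$ put
\begin{equation*}
b=d+2-\kappa-\kappa'.
\end{equation*}
Thus $b=3$ for $\sigma_p$ and $b=14$ for $\sigma_\pm$. Since $d\geq70$, every scale satisfies
\begin{equation}\label{eqn:sizes}
\kappa>4b,\quad\text{and either }\kappa'=1\text{ or }\kappa'>4b.
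\end{equation}
We add the following colours.

\begin{enumerate}[label=(\alph*)]
\item\label{c:gates} For each scale $\sigma$ and for $t=1,\dotsc,T$ in turn, a gate with variable $x_t^\sigma$ and with thresholds
\begin{equation*}
0\quad(\kappa-1\text{ times}),\qquad\varphi_t^\sigma\quad(b\text{ times}),\qquad\sigma\quad(\kappa'-1\text{ times}).
\end{equation*}
The linear form $\varphi_t^\sigma$ is obtained from $\varphi_t$ by substituting $y_i^\sigma$ for $y_i$ and $x_s^\sigma$ for $x_s$, and by multiplying the constant term by $\sigma$. We treat the three kinds of thresholds as distinct, even if two of the forms coincide.
\item\label{c:equations} For each scale $\sigma$ and $i=1,2$, the equation $\frac12\sigma-x_{T-2+i}^\sigma-y_i^\sigma$.
\item\label{c:coarse} A test of each form in the basic variables whose coefficients are integers of absolute value at most $M$.
\item\label{c:fine} For each scale $\sigma$, each $t$, each difference $Z$ of two of the forms $0,\sigma,\varphi_t^\sigma,x_t^\sigma$, taken in either order, and each basic variable $v$, tests of the four forms
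\begin{equation*}
Z+2\varepsilon\sigma\pm\frac{\varepsilon}{M}v,\qquad Z+5\varepsilon\sigma\pm\frac{\varepsilon}{M}v.
\end{equation*}
\end{enumerate}

Each gate, including each test, contributes one variable and one colour. Each scale contributes two inputs and two equations. The only other variable is $\tau$. So there are $n$ colours and $n+1$ variables for some $n$, as Definition \ref{def:system} requires. Since $d$ and $M$ are constants, $n=O(T)$, and the system can be written down in polynomial time.

We also need a vector $e$ at which all forms of the system are positive. Give $\tau$ and the inputs the value zero. Then go through the gates in the order of their introduction, and give each new variable the largest integer value that is smaller than the values of all its thresholds. For the variable $x^\sigma_{T-2+i}$ require in addition that the value be smaller than that of $\frac12\sigma-y_i^\sigma$. Each step adds only polynomially many bits, so $e$ is computed in polynomial time.

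In Sections \ref{ss:reference} and \ref{ss:evaluation} we consider an arbitrary solution of this system.

\subsection{Choice of a pair of simplices}\label{ss:reference}

If all basic variables vanish at $h_{jk}$, then so do all the others, by \eqref{eqn:gate} and induction on the gates. Hence
\begin{equation}\label{eqn:nonzero}
\norm{h_{jk}}>0\quad\text{for }j\neq k.
\end{equation}
The next lemma shows that the last gates of the circuit bound the inputs, whatever the earlier gates do.

\begin{lemma}\label{lem:witness}
Let $\sigma$ be a scale and let $i\in\{1,2\}$. For all indices $r\in[d]$, with at most $2b$ exceptions,
\begin{equation}\label{eqn:clean}
\abs{y_i^\sigma(j,r)}\leq\abs{\sigma(j,r)}\quad\text{for all }j\in[d].
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=x^\sigma_{T-4+i}$ and $\chi=x^\sigma_{T-2+i}$. By Lemma \ref{lem:normal}, \ref{i:last}, the thresholds of $\chi$ are among $0$, $\frac12\sigma-\psi$ and $\sigma$. All but at most $2b$ indices receive $0$ or $\sigma$ in both of the gates $\psi$ and $\chi$. Let $r$ be such an index, let $j\in[d]$, and put $s=\sigma(j,r)$. The lower bound in \eqref{eqn:gate} gives
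\begin{equation*}
\psi(j,r)\geq\min\{0,s\}\quad\text{and}\quad\chi(j,r)\geq\min\{0,s\}.
\end{equation*}
The upper bound gives
\begin{equation*}
\chi(j,r)\leq\max\big\{0,s,\tfrac s2-\psi(j,r)\big\}\leq\max\big\{0,s,\tfrac s2-\min\{0,s\}\big\}.
\end{equation*}
So $\chi(j,r)\in[0,s]$ if $s\geq0$, and $\chi(j,r)\in[s,-\frac s2]$ if $s<0$. By the equation \ref{c:equations}, $y_i^\sigma(j,r)=\frac s2-\chi(j,r)$. In both cases this is at most $\abs{s}$ in absolute value.
\end{proof}

Since $2b<d$ and $\abs{\sigma(j,r)}\leq\abs{\tau(j,r)}$, every input has a witness. In view of \eqref{eqn:nonzero}, the basic coordinates of the vectors $h_{jk}$ form, together with the sets $B_p$, an admissible family. The tests \ref{c:coarse} allow us to apply Proposition \ref{pro:split}. We fix a scale $\sigma$ and a split $(K,K')$ that satisfy \eqref{eqn:gap}. Note that $\sigma(k',k)>0$ for $k\in K$, $k'\in K'$. We shall omit the superscript $\sigma$ from $y_i^\sigma$ and $x_t^\sigma$.

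By \eqref{eqn:sizes} and Lemma \ref{lem:witness}, there is $r\in K$ that satisfies \eqref{eqn:clean} for both $i=1,2$. If $\kappa'>4b$, we choose $o\in K'$ with the same property. If $\kappa'=1$, we let $o$ be the only element of $K'$. By \eqref{eqn:flat}, the forms $\sigma,y_1,y_2$ vanish at $h_{kr}$ for $k\in K$, and at $h_{ok'}$ for $k'\in K'$. By \eqref{eqn:gate} and induction on $t$,
\begin{equation}\label{eqn:vanish}
\sigma,\ \varphi^\sigma_t\text{ and }x_t\text{ vanish at }h_{kr}\text{ and at }h_{ok'}\quad\text{for all }t,\ k\in K,\ k'\in K'.
\end{equation}
For a form $Z$ we put
\begin{equation*}
\overline{Z}=\frac{Z(o,r)}{\sigma(o,r)}.
\end{equation*}
Then $\overline\sigma=1$. By \eqref{eqn:clean} and by the equations \ref{c:equations},
\begin{equation}\label{eqn:loop}
\overline{y}=(\overline{y}_1,\overline{y}_2)\in[-1,1]^2\quad\text{and}\quad\overline{y}_i+\overline{x}_{T-2+i}=\tfrac12\quad\text{for }i=1,2.
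\end{equation}

\subsection{Evaluation of the gates}\label{ss:evaluation}

A gate gives an equality only for pairs of indices that receive the same threshold, and these pairs change from one gate to another. The tests \ref{c:fine} carry the information to the single pair $(o,r)$.

\begin{lemma}\label{lem:transfer}
Let $Z$ be a difference of two of the forms $0,\sigma,\varphi^\sigma_t,x_t$. If $Z(k',k)\geq0$ for some $k\in K$ and $k'\in K'$, then $\overline{Z}\geq-6\varepsilon$.
\end{lemma}

\begin{proof}
By \eqref{eqn:gap}, every basic variable $v$ satisfies $\abs{\frac{\varepsilon}{M}v}\leq\varepsilon\sigma$ at each of the vectors $h_{k'k}$, $h_{k'r}$ and $h_{or}$. We first show that
\begin{equation}\label{eqn:half}
(Z+3\varepsilon\sigma)(k',r)\geq0.
\end{equation}
This is clear if $k=r$. Otherwise, by \eqref{eqn:nonzero}, some basic variable $v$ has $v(k,r)\neq0$. By \eqref{eqn:vanish}, $Z$ and $\sigma$ vanish at $h_{kr}$. So we can choose the sign in
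\begin{equation*}
L=Z+2\varepsilon\sigma\pm\frac{\varepsilon}{M}v
\end{equation*}
in such a way that $L(k,r)>0$. Moreover $L(k',k)\geq\varepsilon\sigma(k',k)>0$. The form $L$ is tested, so \eqref{eqn:test} gives $L(k',r)\geq0$, and \eqref{eqn:half} follows.

If $k'=o$, the proof is complete. Otherwise we choose, in the same way, a basic variable $v'$ and a sign such that the tested form
\begin{equation*}
L'=Z+5\varepsilon\sigma\pm\frac{\varepsilon}{M}v'
\end{equation*}
has $L'(o,k')>0$. By \eqref{eqn:half}, $L'(k',r)\geq\varepsilon\sigma(k',r)>0$. Hence $L'(o,r)\geq0$, and so $(Z+6\varepsilon\sigma)(o,r)\geq0$.
\end{proof}

\begin{lemma}\label{lem:relu}
Let $t\in\{1,\dotsc,T\}$ and write $\varphi=\varphi_t^\sigma$, $x=x_t$. If $\overline{\varphi}\leq\frac34$, then
\begin{equation*}
\big\lvert\overline{x}-\max\{0,\overline{\varphi}\}\big\rvert\leq12\varepsilon.
\end{equation*}
\end{lemma}

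\begin{proof}
The set $K'$ has $\kappa'$ elements, and only $\kappa'-1$ indices receive $\sigma$. So some $k'\in K'$ receives a threshold $L\in\{0,\varphi\}$.

No $k\in K$ receives $\sigma$. Indeed, \eqref{eqn:gate} would then give $L(k',k)\geq\sigma(k',k)>0$. This forces $L=\varphi$, and Lemma \ref{lem:transfer}, applied to $\varphi-\sigma$, yields $\overline\varphi\geq1-6\varepsilon>\frac34$.

Thus every element of $K$ receives $0$ or $\varphi$. These thresholds occur $\kappa-1$ and $b$ times respectively, and $\abs{K}=\kappa$ exceeds both numbers. So both are received in $K$. Let $k\in K$ receive $L$, and let $l\in K$ receive the other one, which we call $L'$. By \eqref{eqn:gate},
\begin{equation*}
x(k',k)=L(k',k)\quad\text{and}\quad L(k',l)\geq L'(k',l).
\end{equation*}
We apply Lemma \ref{lem:transfer} to $x-L$, to $L-x$ and to $L-L'$, and obtain
\begin{equation*}
\abs{\overline{x}-\overline{L}}\leq6\varepsilon\quad\text{and}\quad\overline{L}\leq\max\{\overline{L},\overline{L'}\}\leq\overline{L}+6\varepsilon.
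\end{equation*}
Since $\max\{\overline{L},\overline{L'}\}=\max\{0,\overline\varphi\}$, the lemma follows.
\end{proof}

\subsection{Completion of the proof}

\begin{proposition}\label{pro:decode}
A fixed point of $f$ can be computed in polynomial time from any rational solution of the system of Section \ref{ss:construction}.
\end{proposition}

\begin{proof}
We keep the notation introduced above and prove by induction on $t$ that
\begin{equation}\label{eqn:error}
\abs{\overline{x}_t-\xi_t(\overline{y})}\leq12\varepsilon(C^t-1).
\end{equation}
Since $\overline\sigma=1$, we have $\overline{\varphi^\sigma_t}=\varphi_t(\overline{y},\overline{x}_1,\dotsc,\overline{x}_{t-1})$. If \eqref{eqn:error} holds for the smaller indices, then
\begin{equation*}
\big\lvert\overline{\varphi^\sigma_t}-\varphi_t\big(\overline{y},\xi_1(\overline{y}),\dotsc,\xi_{t-1}(\overline{y})\big)\big\rvert\leq12\varepsilon(C^t-C)\leq\eta\leq\tfrac18.
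\end{equation*}
By \eqref{eqn:loop} and Lemma \ref{lem:normal}, \ref{i:bound}, it follows that $\overline{\varphi_t^\sigma}\leq\frac58$. Lemma \ref{lem:relu} now bounds the left-hand side of \eqref{eqn:error} by $12\varepsilon(C^t-C+1)$, which is at most $12\varepsilon(C^t-1)$. This completes the induction.

In particular, all the errors in \eqref{eqn:error} are at most $\eta$. By \eqref{eqn:loop}, the point $\overline{y}$ lies in $[-1,1]^2$ and satisfies \eqref{eqn:approx}. To find such a point, we go through all scales $\sigma$ and all pairs $(o,r)$ with $\sigma(o,r)>0$, and check these two conditions. Lemma \ref{lem:normal}, \ref{i:decode}, then gives a fixed point of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given a circuit as in Theorem \ref{thm:mehta}, construct the system and the vector $e$ of Section \ref{ss:construction}. Apply Lemma \ref{lem:points}, and let $A_i$ be the set of the points $a_\ell$ of the $i$-th colour. This is an instance of Alon's problem with sets of cardinality $d$, computed in polynomial time.

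Any solution $S_1,\dotsc,S_d$ of this instance defines bijections $j\mapsto\ell_j$. By Lemma \ref{lem:points}, \ref{i:robust}, with $a'_\ell=a_\ell$, we can extend them in polynomial time to a rational solution of the system. Proposition \ref{pro:decode} turns it into a fixed point of $f$. Theorem \ref{thm:mehta} concludes the proof.
\end{proof}

\section{Hardness of convex equipartitions}\label{s:equi}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Take the same system, and the points $a_\ell$ and the number $\gamma$ of Lemma \ref{lem:points}. Let $Q_\ell$ be congruent axis-parallel cubes centred at the points $a_\ell$, with a rational side that is at most $\gamma$ and small enough for the cubes to be disjoint. Let $\mu_i$ be the uniform probability measure on the union of the $d$ cubes of the $i$-th colour.

Suppose that $P_1,\dotsc,P_d$ are as in the theorem, and fix a colour $i$. Join an index $j$ to an entry $\ell$ of this colour if the interiors of $P_j$ and $Q_\ell$ meet. This bipartite graph can be computed by linear programming. The union of any $s\geq1$ of the polyhedra has $\mu_i$-measure greater than
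\begin{equation*}
\frac sd-\frac s{d^2}\geq\frac{s-1}{d},
\end{equation*}
whereas each cube has measure $1/d$. So any $s$ indices have at least $s$ neighbours. By Hall's theorem the graph has a perfect matching $j\mapsto\ell_j$, which can be found in polynomial time.

We do this for every colour, and pick points $a'_{\ell_j}\in Q_{\ell_j}$ in the interior of $P_j$. For each $j$, the convex hull of the $n$ points so assigned to $j$ lies in the interior of $P_j$. These convex hulls are therefore pairwise disjoint. Lemma \ref{lem:points}, \ref{i:robust}, and Proposition \ref{pro:decode} give a fixed point of $f$.
\end{proof}

\section{Further questions}\label{s:further}

Some lower bound on $d$ is necessary in Theorem \ref{thm:main}, as the case $d=2$ can be solved by linear algebra. Indeed, let $A_i=\{a_i,a_i'\}$, and take a non-zero affine function $h$ that vanishes at the $n$ midpoints, so that $h(a_i)=-h(a_i')$. By general position, the points of the sets $A_i$ at which $h$ vanishes are affinely independent. A small perturbation of $h$ therefore takes opposite signs at the two points of every $A_i$, and the signs define two disjoint simplices.

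The number $70$ comes from \eqref{eqn:sizes}, and we do not expect it to be optimal. We have not settled the cases $3\leq d\leq69$.

Nor have we determined the exact complexity class of Alon's problem. It is $\PPAD$-hard by Theorem \ref{thm:main}, and it can be solved with an oracle for the ham sandwich problem, which is in $\PPA$. We do not know whether it is $\PPA$-hard.

\end{document}
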